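\documentclass[oneside,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\gen}{\mathscr{L}}
\newcommand{\Gibbs}{\mathscr{G}(\gamma)}
\newcommand{\Mone}{\mathcal{M}_1(\Omega)}
\newcommand{\Minv}{\mathcal{M}_1^{\mathrm{inv}}(\Omega)}
\newcommand{\calE}{\mathcal{E}}
\DeclareMathOperator{\osc}{osc}

\title[A short proof of the dynamical Gibbs variational principle]{A Short Proof of the Dynamical Gibbs Variational Principle for Irreversible Interacting Particle Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

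\begin{document}

\begin{abstract}
We give a short proof of the dynamical Gibbs variational principle of Jahnel and K\"oppl for translation-invariant interacting particle systems on $\Z^d$ with a time-stationary, not necessarily reversible, Gibbs measure. We show that the relative entropy loss density is minus the relative entropy of two explicit finite measures, and that time-stationarity forces these measures to have the same total mass. The variational principle and the attractor property then follow from basic properties of the relative entropy. The argument needs neither a positive minimal transition rate nor a summability condition on the specification. It also shows that the entropy loss density equals its approximating version for every translation-invariant measure.
\end{abstract}

\maketitle

\section{Introduction and finite state space analogy}

\subsection{Introduction}
An interacting particle system can have many time-stationary measures, and its law need not converge as time tends to infinity. If one of the time-stationary measures is Gibbs, one can still hope that the system approaches the set of Gibbs measures for the same specification. For translation-invariant initial laws, the standard tool is the relative entropy per site, used as a Lyapunov function. One has to show that its rate of change is non-positive, upper-semicontinuous, and zero only at Gibbs measures. This statement is called the \emph{dynamical Gibbs variational principle}.

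The method goes back to Holley~\cite{Ho71}. It was developed further for reversible spin systems by Higuchi and Shiga~\cite{HS75} and by Moulin Ollagnier and Pinchon~\cite{MP77}. K\"unsch~\cite{Ku84} treated irreversible spin flips, and Asselah~\cite{As98} irreversible exchange dynamics. For finite local state spaces and updates in finite regions, Jahnel and K\"ulske~\cite{JK19} proved semicontinuity without reversibility, but in the irreversible case they had to assume that zero entropy loss implies the Gibbs property. Jahnel and K\"oppl~\cite{JK23} closed this gap and obtained the full principle. More recently, initial laws without translation invariance have been treated for reversible systems in dimensions one and two~\cite{JK25}, and for positive-rate systems with a stationary product measure~\cite{MT26}.

The proof in~\cite{JK23} has two main parts. The first extends K\"unsch's approach. It derives regularity estimates for the time-reversed rates and then, by an $L^2$ argument, an identity for infinite sums of gradients of the forward and backward rates, called the oscillation equation. The second part replaces the entropy loss by a functional with truncated rates, proves a subadditivity property along dyadic cubes, and estimates the error of the replacement.

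The purpose of this note is to give a proof that needs neither part. In place of the oscillation equation, we test time-stationarity against the finite-volume density $d\nu/d\mu$ and divide by the volume. In place of truncation and subadditivity, we use an exact identity: up to a bounded convergent term, the contribution of a single transition is minus a finite-volume relative entropy, and relative entropy is monotone in the volume. The outcome is a closed formula for the entropy loss density, under fewer hypotheses than in~\cite{JK23}. The only results we quote are the existence theorem for interacting particle systems and the monotone convergence of relative entropies.

Several ingredients are not new. The description of Gibbs measures by their behavior under finite modifications is classical, see for example~\cite{Ca76}. Expressing an entropy rate per site through a single site has precedents for spin-flip systems in~\cite{MP77} and in the work of Handa~\cite{Ha96}. Our identity~\eqref{eq:split} is a single-transition variant of the splitting into entropy and energy loss in~\cite{JK19}, and the step from the variational principle to the attractor property follows Holley.

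In Section~\ref{sec:finite} we recall the argument for finite Markov chains in the form that we are going to imitate. Section~\ref{sec:setting} contains the setting and the results, and Section~\ref{sec:proofs} the proofs.

\subsection{The entropy loss as a relative entropy in finite state spaces}\label{sec:finite}
Let $L=(L_{xy})$ be an irreducible generator on a finite set with stationary distribution $\mu$, and let $\nu=f\mu$ be a probability measure. At time zero, the relative entropy of $\nu e^{tL}$ with respect to $\mu$ has derivative
\[
\sum_{x\neq y}\nu(x)L_{xy}\log\frac{f(y)}{f(x)}
=-\sum_{x\neq y}Q(x,y)\log\frac{Q(x,y)}{Q'(x,y)},
\]
where $Q(x,y)=\mu(x)L_{xy}f(x)$ and $Q'(x,y)=\mu(x)L_{xy}f(y)$. The total masses of $Q'$ and $Q$ differ by $\mu(Lf)$, which is zero. So the derivative is minus the relative entropy of two measures of equal mass. It is therefore non-positive, and it vanishes only if $Q=Q'$. In that case $f$ is constant along all possible transitions, and irreducibility gives $\nu=\mu$.

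\section{Setting and results}\label{sec:setting}

\subsection{Gibbs measures and interacting particle systems}

\subsubsection{Configurations and relative entropy}
We label the $q$ local states by the elements of $\Z/q\Z$, so that $\Omega=(\Z/q\Z)^{\Z^d}$ is a compact abelian group. This is only a bookkeeping device, and no symmetry of the model is assumed. We write $\Lambda\Subset\Z^d$ for finite subsets, and limits $\Lambda\uparrow\Z^d$ are taken along the net of all finite subsets. Lattice translations act by $(\tau_x\omega)_y=\omega_{y-x}$. The set $\Mone$ of probability measures and its subset $\Minv$ of translation-invariant ones carry the weak topology.

For a finite measure $\alpha$ on $\Omega$, we denote by $\alpha(\varphi)$ the integral of $\varphi$, by $\varphi\alpha$ the measure with density $\varphi$, and by $\alpha(\eta_\Lambda)$ the mass of the cylinder $\{\omega:\omega_\Lambda=\eta_\Lambda\}$. The indicator of this cylinder is $\mathbf 1_{\eta_\Lambda}$. Put
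\[
\osc_\Lambda\varphi:=\sup\{\abs{\varphi(\eta)-\varphi(\omega)}:\eta_\Lambda=\omega_\Lambda\}.
\]
If $\varphi$ is continuous, then $\osc_\Lambda\varphi\to0$ as $\Lambda\uparrow\Z^d$, by compactness.

The \emph{relative entropy} of two finite measures is $H(\alpha|\beta):=\beta(u\log u)$ if $\alpha=u\beta$, and $H(\alpha|\beta):=\infty$ if $\alpha\not\ll\beta$. The relative entropy of their marginals in $\Lambda\Subset\Z^d$ is
\[
h_\Lambda(\alpha|\beta):=\sum_{\eta_\Lambda:\,\alpha(\eta_\Lambda)>0}\alpha(\eta_\Lambda)\log\frac{\alpha(\eta_\Lambda)}{\beta(\eta_\Lambda)}\in(-\infty,\infty].
\]
We use two standard facts.
\begin{itemize}
\item[\textbf{(H1)}] $H(\alpha|\beta)\geq\alpha(\Omega)-\beta(\Omega)$, with equality if and only if $\alpha=\beta$. The same lower bound holds for $h_\Lambda$.
\item[\textbf{(H2)}] $h_\Lambda(\alpha|\beta)$ is non-decreasing in $\Lambda$, with supremum $H(\alpha|\beta)$. Since each $h_\Lambda$ is weakly lower-semicontinuous in the pair $(\alpha,\beta)$, so is $H$.
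\end{itemize}
The first is the inequality $u\log u\geq u-1$, which is strict for $u\neq1$. The second is~\cite[Propositions~15.5 and~15.6]{Ge11} for probability measures. It extends to non-zero finite measures by scaling, and is trivial if one of the measures is zero.

\subsubsection{Gibbs measures}
We regard a \emph{specification} $\gamma$ as the family of non-negative measurable functions $\gamma_\Lambda(\omega):=\gamma_\Lambda(\omega_\Lambda|\omega_{\Lambda^c})$, $\Lambda\Subset\Z^d$. Normalization and consistency then read
\begin{equation}\label{eq:spec}
\sum_{\xi_\Lambda}\gamma_\Lambda(\xi_\Lambda\omega_{\Lambda^c})=1,
\qquad
\gamma_\Lambda(\omega)=\gamma_\Delta(\omega)\sum_{\xi_\Delta}\gamma_\Lambda(\xi_\Delta\omega_{\Delta^c})\quad\text{for }\Delta\subset\Lambda.
\end{equation}
A probability measure belongs to the set $\Gibbs$ of \emph{Gibbs measures} if, for every $\Lambda\Subset\Z^d$, its conditional probability of $\omega_\Lambda$ given $\omega_{\Lambda^c}$ is $\gamma_\Lambda(\omega)$. We keep the labels of~\cite{JK23} for all conditions.

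\medskip\noindent\textbf{Conditions for the specification.}
\begin{itemize}
\item[\textbf{(S1)}] Quasilocality: every $\gamma_\Lambda$ is continuous.
\item[\textbf{(S2)}] Non-nullness: $\gamma_{\{0\}}\geq\delta$ for some $\delta>0$.
\item[\textbf{(S4)}] Translation invariance: $\gamma_{\Lambda+x}\circ\tau_x=\gamma_\Lambda$ for all $\Lambda$ and $x$.
\end{itemize}
Applying~\eqref{eq:spec} with $\Delta=\{x\}$ for each $x\in\Lambda$ in turn gives $\gamma_\Lambda\geq\delta^{\abs{\Lambda}}$. Hence, for $\mu\in\Gibbs$ and $\nu\in\Mone$,
\begin{equation}\label{eq:apriori}
\mu(\eta_\Lambda)\geq\delta^{\abs{\Lambda}}
\qquad\text{and}\qquad
0\leq h_\Lambda(\nu|\mu)\leq\abs{\Lambda}\log(1/\delta).
\end{equation}

Let $A\subset\Omega$ be the subgroup of finitely supported configurations. For $a\in A$ and a finite measure $\alpha$, define
\begin{equation}\label{eq:T}
\alpha^a(B):=\alpha(B+a),\qquad
r_a(\omega):=\frac{\gamma_\Lambda(\omega)}{\gamma_\Lambda(\omega+a)},\qquad
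T_a\alpha:=r_a\,\alpha^a,
\end{equation}
where $\Lambda\Subset\Z^d$ contains the support of $a$. The function $r_a$ is continuous and strictly positive. It does not depend on $\Lambda$, because the last sum in~\eqref{eq:spec} does not depend on $\omega_\Delta$.

\subsubsection{Interacting particle systems}
Given rates $c_\Delta(\omega,\xi_\Delta)\geq0$ for non-empty $\Delta\Subset\Z^d$, consider
\[
\gen\varphi(\omega)=\sum_{\Delta}\sum_{\xi_\Delta}c_\Delta(\omega,\xi_\Delta)\,[\varphi(\xi_\Delta\omega_{\Delta^c})-\varphi(\omega)].
\]
Call $\Delta$ \emph{active} if $c_\Delta$ is not identically zero. Let $D(\Omega)$ be the space of continuous $\varphi$ with $\sum_z\osc_{\Z^d\setminus\{z\}}\varphi<\infty$.

\medskip\noindent\textbf{Conditions for the rates.}
\begin{itemize}
\item[\textbf{(R1)}] Every $c_\Delta(\cdot,\xi_\Delta)$ is continuous.
\item[\textbf{(R2)}] Only finitely many active sets contain the origin.
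\item[\textbf{(R3)}] Every $c_\Delta(\cdot,\xi_\Delta)$ belongs to $D(\Omega)$.
\item[\textbf{(R4)}] The family of rates is invariant under lattice translations.
\item[\textbf{(R6)}] Irreducibility: for all $\eta\in\Omega$ and $a\in A$, one can go from $\eta$ to $\eta+a$ by finitely many transitions of positive rate.
\end{itemize}
Under (R1)--(R4), the closure of $\gen$ on $D(\Omega)$ generates a Feller semigroup $(P_t)_{t\geq0}$, see~\cite[Theorem~I.3.9]{Li85}, and this semigroup commutes with translations. We write $\nu_t:=\nu P_t$. A time-stationary measure $\mu$ satisfies $\mu(\gen\varphi)=0$ for every local function $\varphi$.

We index transitions by their increments. A \emph{move} is a pair $e=(\Delta_e,a)$, where $\Delta_e$ is active and $a\in A$ is supported in $\Delta_e$. Its rate is $c_e(\omega):=c_{\Delta_e}(\omega,(\omega+a)_{\Delta_e})$. We write $\omega\pm e$, $\alpha^e$, $r_e$, $T_e$ for $\omega\pm a$, $\alpha^a$, $r_a$, $T_a$. Then
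\[
\gen\varphi(\omega)=\sum_e c_e(\omega)\,[\varphi(\omega+e)-\varphi(\omega)].
\]
Let $\calE$ be the set of moves for which the origin is the lexicographically smallest site of $\Delta_e$. This set is finite by (R2). Every move is a translate $\tau_xe:=(\Delta_e+x,\tau_xa)$ for a unique pair $(e,x)\in\calE\times\Z^d$.

\subsection{Results}

\subsubsection{The (approximating) relative entropy loss}
Let $\mu\in\Gibbs$ and $\nu\in\Mone$. As in~\cite{JK23}, set
\[
\Lambda_n:=[-2^n+1,2^n-1]^d,\qquad\tilde\Lambda_n:=[-2^n+n+1,2^n-n-1]^d.
\]
The \emph{relative entropy loss} in $\Lambda_n$ is
\begin{equation}\label{eq:gn}
g^n_\gen(\nu|\mu):=\frac{d}{dt}\Big|_{t=0^+}h_{\Lambda_n}(\nu_t|\mu)
=\sum_{\eta_{\Lambda_n}}\nu(\gen\mathbf 1_{\eta_{\Lambda_n}})\log\frac{\nu(\eta_{\Lambda_n})}{\mu(\eta_{\Lambda_n})}.
\end{equation}
If $\nu(\eta_{\Lambda_n})=0$, the coefficient $\nu(\gen\mathbf 1_{\eta_{\Lambda_n}})$ is non-negative, and the summand is read as $-\infty$ or $0$ according to whether the coefficient is positive or zero. (In the latter case $\nu_t(\eta_{\Lambda_n})=O(t^2)$, because $\gen\mathbf 1_{\eta_{\Lambda_n}}\in D(\Omega)$, so the cylinder does not contribute to the derivative.)

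The \emph{approximating relative entropy loss} $\tilde g^n_\gen(\nu|\mu)$ is the right-hand side of~\eqref{eq:gn} with the sum in $\gen$ restricted to $\Delta\subset\tilde\Lambda_n$. The corresponding densities are
\[
g_\gen(\nu|\mu):=\limsup_{n\to\infty}\frac{g^n_\gen(\nu|\mu)}{\abs{\Lambda_n}},\qquad
\tilde g_\gen(\nu|\mu):=\limsup_{n\to\infty}\frac{\tilde g^n_\gen(\nu|\mu)}{\abs{\Lambda_n}}.
\]

\subsubsection{The variational principle and the attractor property}

\begin{theorem}[Dynamical Gibbs variational principle]\label{thm:main}
Assume \textup{(R1)--(R4)}, \textup{(S1)}, \textup{(S2)} and \textup{(S4)}, and let $\mu\in\Gibbs$ be translation-invariant and time-stationary.
\begin{enumerate}[i.]
\item For every $\nu\in\Minv$, both densities exist as limits in $\R\cup\{-\infty\}$, and
\begin{equation}\label{eq:formula}
\tilde g_\gen(\nu|\mu)=g_\gen(\nu|\mu)=-\sum_{e\in\calE}H(c_e\nu\,|\,c_eT_e\nu).
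\end{equation}
\item The functional $\tilde g_\gen(\cdot|\mu)$ is upper-semicontinuous on $\Minv$.
\item It is non-positive on $\Minv$.
\item If \textup{(R6)} holds and $\nu\in\Minv$, then $\tilde g_\gen(\nu|\mu)=0$ if and only if $\nu\in\Gibbs$.
\end{enumerate}
\end{theorem}

This contains the main theorem of~\cite{JK23}, which has two further hypotheses. Condition (S3) there asks that $\gamma_\Delta\in D(\Omega)$ for active $\Delta$, and condition (R5) that the non-zero values of the rates be bounded away from zero. Theorem~\ref{thm:main} also contains the version for $g_\gen$, which is stated in~\cite{JK23} for non-null $\nu$ only. The proof is completed in Section~\ref{sec:proof-main}.

\begin{theorem}[Attractor property]\label{thm:attractor}
Assume the hypotheses of Theorem~\ref{thm:main} and \textup{(R6)}. If $\nu\in\Minv$, $t_k\to\infty$ and $\nu_{t_k}\to\nu^*$ weakly, then $\nu^*\in\Gibbs$.
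\end{theorem}

With (S3) and (R5) added, this is also a result of~\cite{JK23}. We prove it in Section~\ref{sec:proof-attractor}.

\section{Proofs}\label{sec:proofs}

\subsection{Proof strategy}
The hypotheses of Theorem~\ref{thm:main} are in force from now on. For $\nu\in\Mone$, $\Lambda\Subset\Z^d$ and a move $e$, put
\[
f_\Lambda(\omega):=\frac{\nu(\omega_\Lambda)}{\mu(\omega_\Lambda)},\qquad
\ell_e^\Lambda(\nu):=\int\log\frac{f_\Lambda(\omega+e)}{f_\Lambda(\omega)}\,(c_e\nu)(d\omega)\in[-\infty,\infty).
\]
The integral is well defined because $f_\Lambda>0$ holds $\nu$-almost surely. Writing out $\gen$ in~\eqref{eq:gn} produces a finite sum in which no term equals $+\infty$. Grouping the terms by moves gives
\begin{equation}\label{eq:sum-moves}
g^n_\gen(\nu|\mu)=\sum_{e:\,\Delta_e\cap\Lambda_n\neq\emptyset}\ell_e^{\Lambda_n}(\nu),\qquad
\tilde g^n_\gen(\nu|\mu)=\sum_{e:\,\Delta_e\subset\tilde\Lambda_n}\ell_e^{\Lambda_n}(\nu).
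\end{equation}

We follow Section~\ref{sec:finite}, with the families $(c_e\nu)_{e\in\calE}$ and $(c_eT_e\nu)_{e\in\calE}$ in the roles of $Q$ and $Q'$. We show that they coincide only for Gibbs measures (Section~\ref{sec:gibbs}), that their relative entropy is the limit of the rescaled sums in~\eqref{eq:sum-moves} up to the sign (Section~\ref{sec:single}), and that they have the same total mass (Section~\ref{sec:mass}). Time-stationarity is used only in the last of these steps.

\subsection{Gibbs measures as fixed points}\label{sec:gibbs}

\begin{lemma}\label{lem:gibbs}
Let $\nu\in\Mone$.
\begin{enumerate}[i.]
\item We have $\nu\in\Gibbs$ if and only if $T_a\nu=\nu$ for all $a\in A$.
\item If \textup{(R6)} holds and $c_eT_e\nu=c_e\nu$ for all moves $e$, then $\nu\in\Gibbs$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a$ supported in $\Lambda$, definition~\eqref{eq:T} can be written as
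\begin{equation}\label{eq:conj}
T_a\alpha=\gamma_\Lambda\cdot(\alpha/\gamma_\Lambda)^a.
\end{equation}
In particular, $T_aT_b=T_{a+b}$ for all $a,b\in A$.

\textit{Ad i.:} By~\eqref{eq:conj}, we have $T_a\nu=\nu$ for all $a$ supported in $\Lambda$ if and only if $\nu/\gamma_\Lambda$ is invariant under adding such $a$. This means that $\nu/\gamma_\Lambda$ is the product of the counting measure on configurations in $\Lambda$ and a measure on configurations in $\Lambda^c$. By the normalization in~\eqref{eq:spec}, this holds precisely when $\gamma_\Lambda(\omega)$ is the conditional probability under $\nu$ of $\omega_\Lambda$ given $\omega_{\Lambda^c}$.

\textit{Ad ii.:} Fix $a\in A$ and $\eta\in\Omega$. By (R6) there are moves $e_1,\dots,e_k$, with partial sums $a_0=0$ and $a_j=a_{j-1}+e_j$, such that $a_k=a$ and $\eta$ belongs to
\[
U:=\{\omega: c_{e_j}(\omega+a_{j-1})>0\text{ for }j=1,\dots,k\}.
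\]
This set is open by (R1). On $U+a_{j-1}$ the rate $c_{e_j}$ is positive, so $T_{e_j}\nu$ and $\nu$ have the same restriction to $U+a_{j-1}$. Applying $T_{a_{j-1}}$ shows that $T_{a_j}\nu$ and $T_{a_{j-1}}\nu$ have the same restriction to $U$. As this holds for every $j$, we get $T_a\nu=\nu$ on $U$. Finitely many such sets $U$ cover $\Omega$, so $T_a\nu=\nu$, and part i.\ applies.
\end{proof}

\subsection{The contribution of a single move}\label{sec:single}

\begin{lemma}\label{lem:single}
For every move $e$, the function $\ell_e(\nu):=-H(c_e\nu|c_eT_e\nu)$ is upper-semicontinuous on $\Mone$, and $\ell_e^\Lambda(\nu)\to\ell_e(\nu)$ as $\Lambda\uparrow\Z^d$. Moreover, there is a constant $C<\infty$, independent of $e$, $\Lambda$ and $\nu$, such that
\[
\ell_e(\nu)-C\leq\ell_e^\Lambda(\nu)\leq C.
\]
\end{lemma}

\begin{proof}
Write $c=c_e$ and $r=r_e$. Let $\Lambda\Subset\Z^d$ be arbitrary; it need not contain $\Delta_e$. For $\nu(\omega_\Lambda)>0$ put
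\[
\bar c(\omega):=\frac{(c\nu)(\omega_\Lambda)}{\nu(\omega_\Lambda)},\qquad
\bar r(\omega):=\frac{\mu(\omega_\Lambda)}{\mu^e(\omega_\Lambda)}.
\]
By Lemma~\ref{lem:gibbs} we have $\mu=r\mu^e$. So $\bar c$ and $\bar r$ are averages of $c$ and $r$ over the cylinder of $\omega_\Lambda$, and therefore $\abs{\bar c-c}\leq\osc_\Lambda c$ and $\abs{\bar r-r}\leq\osc_\Lambda r$.

Since $f_\Lambda(\omega+e)=\nu^e(\omega_\Lambda)/\mu^e(\omega_\Lambda)$, on cylinders of positive $c\nu$-measure we have
\[
\frac{f_\Lambda(\omega+e)}{f_\Lambda(\omega)}=\bar c(\omega)\,\bar r(\omega)\,\frac{\nu^e(\omega_\Lambda)}{(c\nu)(\omega_\Lambda)}.
\]
Integrating the logarithm against $c\nu$ yields
\begin{equation}\label{eq:split}
\ell_e^\Lambda(\nu)=\nu\big(\bar c\log(\bar c\,\bar r)\big)-h_\Lambda(c\nu|\nu^e).
\end{equation}
The same splitting holds in infinite volume:
\begin{equation}\label{eq:split-infinite}
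\ell_e(\nu)=\nu\big(c\log(c\,r)\big)-H(c\nu|\nu^e).
\end{equation}
Indeed, $cT_e\nu=cr\,\nu^e$, and $cr>0$ holds $c\nu$-almost everywhere. Hence $c\nu\ll cT_e\nu$ if and only if $c\nu\ll\nu^e$, and in that case the two densities differ by the factor $cr$.

On $[0,\max c]\times[\min r,\max r]$, the function $(s,t)\mapsto s\log(st)$, with value $0$ at $s=0$, is uniformly continuous and bounded in absolute value by some $K$. As $\calE$ is finite, one $K$ serves for all moves. So the first term on the right of~\eqref{eq:split} converges to the first term on the right of~\eqref{eq:split-infinite}, and both lie in $[-K,K]$. For the second terms, (H1) and (H2) give
\[
-1\leq h_\Lambda(c\nu|\nu^e)\uparrow H(c\nu|\nu^e).
\]
This proves the convergence, and the bounds with $C=2K+1$. Finally, $\nu(c\log(cr))$, $c\nu$ and $\nu^e$ depend continuously on $\nu$, so $\ell_e$ is upper-semicontinuous by~\eqref{eq:split-infinite} and (H2).
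\end{proof}

To pass from a single move to a density, we use a Ces\`aro argument.

\begin{lemma}[Averaging]\label{lem:average}
Let $u_e^\Lambda\in[-\infty,\infty)$ be given for all moves $e$ and all $\Lambda\Subset\Z^d$, with $u_{\tau_xe}^{\Lambda+x}=u_e^\Lambda$. Suppose that for each $e\in\calE$ we have $u_e^\Lambda\to u_e$ as $\Lambda\uparrow\Z^d$, and $u_e-C\leq u_e^\Lambda\leq C$ for a constant $C<\infty$ and all $\Lambda$. Then
\[
\lim_{n\to\infty}\frac1{\abs{\Lambda_n}}\sum_{e:\,\Delta_e\subset\tilde\Lambda_n}u_e^{\Lambda_n}
=\lim_{n\to\infty}\frac1{\abs{\Lambda_n}}\sum_{e:\,\Delta_e\cap\Lambda_n\neq\emptyset}u_e^{\Lambda_n}
=\sum_{e\in\calE}u_e.
\]
\end{lemma}

\begin{proof}
Fix $e\in\calE$. Its translate $\tau_xe$ contributes $u_e^{\Lambda_n-x}$. The first sum contains $(1+o(1))\abs{\Lambda_n}$ translates of $e$. For each of them $x\in\tilde\Lambda_n$, and thus $\Lambda_n-x\supset[-n,n]^d$. Their contributions therefore tend to $u_e$ uniformly in $x$. The second sum contains $o(\abs{\Lambda_n})$ further translates. Their contributions are bounded above, and also bounded below unless $u_e=-\infty$. In either case they do not change the limit.
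\end{proof}

\subsection{The mass balance}\label{sec:mass}
The next lemma takes the place of the oscillation equation of~\cite{Ku84,JK23}.

\begin{lemma}\label{lem:mass}
For every $\nu\in\Minv$,
\[
\sum_{e\in\calE}(T_e\nu)(c_e)=\sum_{e\in\calE}\nu(c_e).
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:T}, for every finite measure $\alpha$ and continuous $\varphi$,
\begin{equation}\label{eq:adjoint}
(T_e\alpha)(\varphi)=\int(r_e\varphi)(\omega-e)\,\alpha(d\omega).
\end{equation}
So the claim is that $\sum_{e\in\calE}\nu(v_e)=0$ for the continuous functions
\[
v_e(\omega):=(r_ec_e)(\omega-e)-c_e(\omega).
\]
Apply~\eqref{eq:adjoint} with $\alpha=\mu$ and $\varphi=c_ef_\Lambda(\cdot+e)$. Since $T_e\mu=\mu$, this gives
\[
\mu\big(c_e\,[f_\Lambda(\cdot+e)-f_\Lambda]\big)=\mu(f_\Lambda v_e).
\]
The function $f_\Lambda$ depends only on the spins in $\Lambda$, and $\mu$ is time-stationary, so
\[
0=\mu(\gen f_\Lambda)=\sum_{e:\,\Delta_e\cap\Lambda\neq\emptyset}\mu(f_\Lambda v_e).
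\]
The probability measures $f_\Lambda\mu$ and $\nu$ have the same marginal in $\Lambda$. Hence
\[
\abs{\mu(f_\Lambda v_e)-\nu(v_e)}\leq\osc_\Lambda v_e,
\]
which is bounded and tends to zero as $\Lambda\uparrow\Z^d$. Since $\mu$, $\nu$, $\gamma$ and the rates are translation-invariant, Lemma~\ref{lem:average} applies to $u_e^\Lambda=\mu(f_\Lambda v_e)$. It gives $\sum_{e\in\calE}\nu(v_e)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\nu\in\Minv$.

\textit{Ad i.\ and ii.:} Translation invariance gives $\ell_{\tau_xe}^{\Lambda+x}(\nu)=\ell_e^\Lambda(\nu)$. By Lemma~\ref{lem:single}, we may therefore apply Lemma~\ref{lem:average} to the two sums in~\eqref{eq:sum-moves}. Both densities exist as limits and equal $\sum_{e\in\calE}\ell_e(\nu)$, which is~\eqref{eq:formula}. This is a finite sum of upper-semicontinuous functions of $\nu$.

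\textit{Ad iii.:} By~\eqref{eq:formula} and Lemma~\ref{lem:mass},
\begin{equation}\label{eq:brackets}
-\tilde g_\gen(\nu|\mu)=\sum_{e\in\calE}\Big[H(c_e\nu|c_eT_e\nu)-\nu(c_e)+(T_e\nu)(c_e)\Big].
\end{equation}
Each bracket is non-negative by (H1).

\textit{Ad iv.:} By the equality case of (H1), the sum~\eqref{eq:brackets} vanishes if and only if $c_e\nu=c_eT_e\nu$ for all $e\in\calE$, and hence, by translation invariance, for all moves. By Lemma~\ref{lem:gibbs}, this is equivalent to $\nu\in\Gibbs$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:attractor}}\label{sec:proof-attractor}

\begin{proof}[Proof of Theorem~\ref{thm:attractor}]
By~\eqref{eq:sum-moves} and Lemma~\ref{lem:single}, the functions $\abs{\Lambda_n}^{-1}g^n_\gen(\cdot|\mu)$ are bounded above, uniformly in $n$. We first check that
\begin{equation}\label{eq:ftc}
h_{\Lambda_n}(\nu_t|\mu)-h_{\Lambda_n}(\nu|\mu)=\int_0^tg^n_\gen(\nu_s|\mu)\,ds.
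\end{equation}
Each function $p(s)=\nu_s(\eta_{\Lambda_n})$ is continuously differentiable. It satisfies $p'\geq-K_np$, where $K_n$ bounds the total rate of the moves that meet $\Lambda_n$, so once it is positive it stays positive. Thus $[0,t]$ splits into finitely many intervals, in the interior of which each $p$ is either strictly positive or identically zero. There the continuous function $s\mapsto h_{\Lambda_n}(\nu_s|\mu)$ is continuously differentiable, and its derivative $g^n_\gen(\nu_s|\mu)$ is bounded above. This proves~\eqref{eq:ftc}.

Each $\nu_s$ is translation-invariant. Divide~\eqref{eq:ftc} by $\abs{\Lambda_n}$ and let $n\to\infty$. By Theorem~\ref{thm:main}, Fatou's lemma and~\eqref{eq:apriori}, the non-negative function $I(s):=-g_\gen(\nu_s|\mu)$ satisfies $\int_0^tI(s)\,ds\leq\log(1/\delta)$ for all $t$. So $I$ is integrable on $[0,\infty)$.

Choose positive numbers $\varepsilon_k\to0$ with $\varepsilon_k^{-1}\int_{t_k}^\infty I(s)\,ds\to0$. Then there are times $s_k\in[t_k,t_k+\varepsilon_k]$ with $I(s_k)\to0$. For local $\varphi$ we have $\abs{\nu_{s_k}(\varphi)-\nu_{t_k}(\varphi)}\leq\varepsilon_k\lVert\gen\varphi\rVert_\infty$, so $\nu_{s_k}\to\nu^*$ as well. The limit $\nu^*$ is translation-invariant, and parts i.--iii.\ of Theorem~\ref{thm:main} give
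\[
0\geq\tilde g_\gen(\nu^*|\mu)\geq\limsup_{k\to\infty}\tilde g_\gen(\nu_{s_k}|\mu)=0.
\]
By part iv., $\nu^*\in\Gibbs$.
\end{proof}

\end{document}
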